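# Spectral Cutoff Method for Long-Range Interactions of Arbitrary Sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two exact Monte Carlo methods are given for $N$ lattice spins in $d$ dimensions whose long-range couplings depend only on the displacement. The first performs a true Metropolis sweep in $O(N\log N)$ operations for every such coupling and every temperature. For a decay $r^{-\alpha}$ with $\alpha<d$, this replaces the $O(N^{2-\alpha/d})$ cost of the stochastic cutoff method. The second costs $O(N)$ per sweep when the tail of the coupling is small in operator norm, even if it is not summable. It satisfies detailed balance, and the integrated autocorrelation time of every observable is proved to be at most $1+\varepsilon$ times that of the Metropolis method. Linear cost is thereby extended from $\alpha>d$ to $\alpha>(d+1)/2$ for radially oscillating couplings, including diluted RKKY magnets in two and three dimensions, and to $\alpha>d/2$ for couplings with a random sign for each displacement.

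**Keywords:** long-range interaction, Monte Carlo, RKKY interaction, auxiliary field, autocorrelation time

## 1. Introduction

When each spin interacts with all the others, a Metropolis update requires a sum over the whole system, and a sweep of $N$ updates costs $O(N^2)$. Sasaki and Matsubara [1] lowered this cost without bias by their stochastic cutoff (SCO) method, which removes most weak bonds at random. For couplings of size $Dr^{-\alpha}$ at inverse temperature $\beta$, its time per sweep is

$$
t_{\rm SCO}\sim\begin{cases}\beta D\,N&(\alpha>d),\\ \beta D\,N\log N&(\alpha=d),\\ \beta D\,N^{2-\alpha/d}&(\alpha<d).\end{cases}\tag{1}
$$

The break at $\alpha=d$ occurs because the cost follows the sum of the absolute values of the couplings. The same sum governs long-range cluster algorithms [2,3] and the clock method [4]. Schemes that decide a Metropolis trial from bounds on the energy change have been developed for $\alpha>d$ [5,6]. Multilevel expansions reach $O(N\log N)$ for the Coulomb interaction [7], but they have a finite tolerance and rely on smoothness. To our knowledge, no exact linear-time method is known for a non-summable oscillating coupling such as the Ruderman–Kittel–Kasuya–Yosida (RKKY) interaction.

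In this paper we improve eq. (1) for translation-invariant couplings, allowing vacancies and arbitrary short-range terms. We first show that a Metropolis sweep can be carried out inside a single Fourier recursion, in $O(N\log N)$ operations for any $\alpha$. We then remove the logarithm by the *spectral cutoff (SPC) method*. It replaces the distant couplings exactly by Gaussian fields, one for each range of distances. A field needs refreshing only at a rate set by the operator norm of the couplings it represents, and this norm profits from cancellations of sign. Since a cheap sweep is useless if it relaxes slowly, we also prove that the autocorrelation times stay close to those of the Metropolis method. All results are analytical, and no simulations are reported.

Section 2 describes the two methods and their costs. In §3 we bound the relaxation of the SPC method and apply it to several interactions. A comparison with other methods is made in §4, and §5 concludes.

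## 2. Sublattice Sweep and Spectral Cutoff (SPC) Method

Let the spins occupy a set $\Lambda\subset\{0,\dots,L-1\}^d$ with open boundaries, where $N=|\Lambda|$ is at least a fixed fraction of $L^d$. This includes fcc and bcc lattices and site dilution. Each spin $S_i$ lies in a subset of the unit ball of $\mathbb R^n$, with an a priori measure $\mu$. The Hamiltonian is

$$
\beta\mathcal H(S)=U(S)-\frac12\sum_{i,j\in\Lambda}S_i\cdot K(r_i-r_j)S_j .\tag{2}
$$

Here $K(r)$ is a real $n\times n$ matrix that includes the factor $\beta$, with $K(0)=0$ and $K(-r)=K(r)^{\mathsf T}$. The term $U$ is arbitrary, provided that its change under a single-spin update costs $O(1)$. For spins with finitely many states, any translation-invariant pair potential has this form if the states are represented by basis vectors.

We write $\pi\propto e^{-\beta\mathcal H}$ for the Boltzmann density. Trial spins are drawn from a proposal $q(S_i,dS_i')$ that is symmetric with respect to $\mu$. As in ref. 1, arithmetic operations, elementary functions and random variates have unit cost. Let $L'$ be the smallest power of two with $L'\ge2L$.

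**The sublattice sweep.** A trial $S_i\to S_i'$ changes $\beta\mathcal H$ by $\Delta U-(S_i'-S_i)\cdot b_i$, where $b_i=\sum_{j\ne i}K(r_i-r_j)S_j$. We must supply each $b_i$ with all earlier updates taken into account. For this purpose we adapt the recursion that Ducas and Prest [8] introduced for rounding in circulant lattices.

Embed $\Lambda$ in the torus $G=(\mathbb Z/L'\mathbb Z)^d$ and put $S=0$ on empty sites. Keep $K(r)$ for $|r|_\infty<L$ and set it to zero elsewhere. This leaves every $b_i$ unchanged. Doubling the lattice spacing along one axis at a time gives subgroups

$$
G=G_p\supset G_{p-1}\supset\dots\supset G_0=\{0\},\qquad |G_j|=2^j .
$$

Fix $t_j\in G_j\setminus G_{j-1}$. A function $f$ on $G_j$ splits into $f_0(g)=f(g)$ and $f_1(g)=f(g+t_j)$, with $g\in G_{j-1}$. Each character $\chi$ of $G_{j-1}$ has two extensions $\chi_\pm$ to $G_j$, and the Fourier transforms obey

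$$
\hat f(\chi_\pm)=\hat f_0(\chi)\pm\overline{\chi_+(t_j)}\,\hat f_1(\chi).\tag{3}
$$

Thus $\hat f$ can be split into $(\hat f_0,\hat f_1)$, or merged from them, in $O(2^j)$ operations. We tabulate the transforms on $G_{j-1}$ of $K_j^\pm(g)=K(g\pm t_j)$.

For a sublattice $a+G_j$, let $x(g)=S_{a+g}$. Let $b(g)$ be the field at $a+g$ produced by all spins *outside* this sublattice. The following procedure takes $(\hat x,\hat b)$, updates every spin of the sublattice once, and returns the new $\hat x$.

1) If $j=0$, make a Metropolis trial at site $a$ with the field $b$, unless the site is empty. Store and return the resulting spin.
2) Otherwise, split $\hat x$ and $\hat b$ by eq. (3).
3) Call the procedure on $a+G_{j-1}$ with $(\hat x_0,\ \hat b_0+\hat K_j^-\hat x_1)$, and replace $\hat x_0$ by the result.
4) Call it on $a+t_j+G_{j-1}$ with $(\hat x_1,\ \hat b_1+\hat K_j^+\hat x_0)$, and replace $\hat x_1$ by the result.
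5) Merge $\hat x_0$ and $\hat x_1$ by eq. (3), and return the result.

A sweep is one call on $G$ with $\hat b=0$.

**Theorem 1.** *For every $K$, this procedure generates the same configurations as the naive Metropolis method with the same order of sites and the same random numbers. A sweep takes $O(N\log N)$ operations in the worst case, independently of $K$ and $\beta$. The memory is $O(N)$, and the set-up takes $O(N\log N)$ operations.*

*Proof.* We show by descending induction on $j$ that each call receives the current outside field. This is true for $G$. Spins outside a sublattice do not change during its call, so $b$ remains valid throughout that call.

The outside field of the first half is $b_0$ plus the field of the second half. The latter equals $\sum_{g'}K(g-g'-t_j)x_1(g')$, whose transform is $\hat K_j^-\hat x_1$. Likewise, $\hat K_j^+\hat x_0$ in step 4) is the transform of the field of the updated first half. At $j=0$ the outside field is $b_i$, which proves the first statement.

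The cost obeys $T_j=2T_{j-1}+O(2^j)$, so $T_p=O(p2^p)=O(N\log N)$. The tables and the arrays of the active calls have total size $O(\sum_j2^j)=O(N)$. Fast Fourier transforms (FFTs) give the tables and the initial $\hat x$ in $O(N\log N)$ operations. ∎

We add two remarks. First, the sweep preserves $\pi$. Exchanging steps 3) and 4) in every call reverses the order of the sites, and choosing either order with probability $1/2$ gives detailed balance. Second, any single-spin rule that needs only $b_i$, such as the heat bath, may be used in step 1).

**The SPC method.** The operator norm of a kernel $A$ on $\mathbb Z^d$ is $\|A\|=\operatorname{ess\,sup}_k\|\hat A(k)\|$. It also bounds the norm of the restriction of $A$ to $\Lambda$. We assume that for each $R\ge2$ there is a kernel $A_R$, vanishing for $|r|_\infty>R$, such that

$$
\|K-A_R\|\le\delta(R),\qquad \delta(R)=BR^{-\kappa}\ \ (\kappa>0)\quad\text{or}\quad\delta(R)=B(\log R)^{-s}\ \ (s>1).\tag{4}
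$$

The algorithm uses only $\delta$, not $A_R$. Examples are given in §3.

We divide $K$ into shells with the de la Vallée Poussin window

$$
w_R(r)=\prod_{a=1}^d w(r_a/R),\qquad w(t)=2(1-|t|/2)_+-(1-|t|)_+ .
$$

It equals one for $|r|_\infty\le R$ and zero for $|r|_\infty\ge2R$. Multiplying a kernel by one of the triangular functions averages its transform against a Fejér kernel, which is a probability density. Hence $\|Aw_R\|\le3^d\|A\|$.

Choose a power of two $R_0\ge2$, and put $R_m=\min(R_0^{2^m},L')$ for $m\ge1$. Let $M=O(\log\log N)$ be the first index with $R_M\ge L'$. If $M=0$, what follows reduces to the ordinary Metropolis method. On $\Lambda$ we have

$$
K=Kw_{R_0}+\sum_{m=1}^MK_m,\qquad K_m=K\,(w_{R_m}-w_{R_{m-1}}).
$$

The difference of windows vanishes on the support of $A_{R_{m-1}}$. We may therefore replace $K$ by $K-A_{R_{m-1}}$ in $K_m$, which gives

$$
\|K_m\|\le2\cdot3^d\delta(R_{m-1})<\gamma_m\equiv3^{d+1}\delta(R_{m-1}).\tag{5}
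$$

Consequently $C_m=K_m+3^d\gamma_mI$, restricted to $\Lambda$, is positive definite, and $\|C_m\|\le(3^d+1)\gamma_m$.

We now make a Hubbard–Stratonovich transformation for each shell. Given $S$, let $h_1,\dots,h_M\in\mathbb R^{nN}$ be independent Gaussian fields, where $h_m$ has mean $C_mS$ and covariance $C_m$. Denote their joint density by $p_S(h)$. The spin marginal of $\pi(S)p_S(h)$ is exactly $\pi$. Expanding the Gaussian exponents shows that, at fixed fields, the spins have the Hamiltonian

$$
\beta\mathcal H'=U-\frac12\sum_{i,j}S_i\cdot(Kw_{R_0})(r_i-r_j)S_j+\frac{3^d}2\sum_m\gamma_m\sum_i|S_i|^2-\Big(\sum_mh_m\Big)\cdot S .\tag{6}
$$

Only couplings of range less than $2R_0$ remain. We set

$$
\nu_m=\Big(\frac{\gamma_m}{\log R_m}\Big)^{1/2}+\frac1{\log L'},\qquad W=N+\sum_m\nu_m .\tag{7}
$$

After all the fields have been drawn once, each step is one of the following moves.

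(A) With probability $N/W$, choose a site uniformly and make a Metropolis trial with $\mathcal H'$.

(B) With probability $\nu_m/W$ for each $m$, draw $h_m$ anew from its Gaussian law at the current $S$, and correct the stored sum of the fields.

Both moves satisfy detailed balance with respect to $\pi(S)p_S(h)$. We call $W$ steps a sweep. On average, a sweep contains $N$ spin trials and $\nu_m$ refreshments of $h_m$.

**Refreshing a field.** We next show that move (B) costs $O(N\log R_m)$. Put $\ell=2R_m$ and divide $\mathbb Z$ into consecutive intervals $I_a$ of length $\ell$. For $|x-y|<\ell$,

$$
\sum_a\big[\mathbf 1(x,y\in I_a\cup I_{a+1})-\mathbf 1(x,y\in I_a)\big]=1 .
$$

Indeed, the sum is $2-1$ if $x$ and $y$ share an interval and $1-0$ otherwise. Each point belongs to three of the sets in this sum. Taking the product over the $d$ axes gives boxes $Q$, with sides at most $2\ell$ and signs $\sigma_Q=\pm1$, such that each site lies in $3^d$ boxes. Since $K_m(r)=0$ for $|r|_\infty\ge\ell$, we obtain the exact decomposition

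$$
C_m=\sum_QP_Q(\gamma_m+\sigma_QK_m)P_Q ,\tag{8}
$$

where $P_Q$ projects onto $Q\cap\Lambda$.

Place $Q$ in a torus of side $4\ell$, where no periodic image of $K_m$ connects two of its sites. On this torus, $\gamma_m+\sigma_QK_m$ has the Fourier multiplier $\gamma_m+\sigma_Q\hat K_m(k)$, which is positive definite by eq. (5). Let $T_Q$ be the convolution whose multiplier is the Cholesky factor of this matrix. It is real, because the factors at $k$ and $-k$ are complex conjugates. For every box that meets $\Lambda$, we use circulant embedding [9] as follows.

a) Fill the torus with fresh independent standard Gaussian variates $\xi$.

b) Compute $(\gamma_m+\sigma_QK_m)P_QS+T_Q\xi$ by FFT.

c) Restrict the result to $Q\cap\Lambda$.

By eq. (8), the sum of these results has mean $C_mS$ and covariance $C_m$. There are $O(N/\ell^d)$ boxes, each costing $O(\ell^d\log\ell)$, which proves the claim.

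**Computational time.** Define

$$
\Theta=\sum_{m=1}^M(\gamma_m\log R_m)^{1/2}.
$$

We have $R_{m-1}=R_0^{2^{m-1}}$ and $\log R_m\le2\log R_{m-1}$. The series is therefore dominated by its first term, and uniformly in $L$,

$$
\Theta=O\big((BR_0^{-\kappa}\log R_0)^{1/2}\big)\quad\text{or}\quad\Theta=O\big(B^{1/2}(\log R_0)^{-(s-1)/2}\big)\tag{9}
$$

in the two cases of eq. (4). Also $\sum_m\log R_m\le3\log L'$, so eq. (7) gives $\sum_m\nu_m\log R_m\le\Theta+3$. Move (A) costs $O(R_0^d)$. The expected time per sweep is thus

$$
t_{\rm SPC}=O\big(N(R_0^d+\Theta)\big),\tag{10}
$$

whatever the configuration. The set-up costs $O(N\log N)$, and the memory is $O(N\log\log N)$.

## 3. Results

Some of the fields stay frozen for about $\log N$ sweeps, so we must check that they do not hold back the spins. Our reference is the random-site Metropolis method for $\mathcal H$, whose quantities carry a label $0$.

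Write the transition operators of one step as $1-\mathcal L/W$ and $1-\mathcal L_0/N$. Their Dirichlet forms are $\mathcal E(F)=\langle F\mathcal LF\rangle$ and $\mathcal E_0(g)=\langle g\mathcal L_0g\rangle$. The relaxation time $t_{\rm rel}$, in sweeps, is the inverse spectral gap of $\mathcal L$.

For an observable $f(S)$ of zero mean and unit variance, the integrated autocorrelation time $\tau_f$ is the Abel sum of its autocorrelation function over steps $t\ge0$, divided by $W$. It determines the statistical error of a long run. The spectral theorem gives the standard formula [10]

$$
\tau_f=\langle f\mathcal L^{-1}f\rangle=\sup_F\,[\,2\langle fF\rangle-\mathcal E(F)\,].\tag{11}
$$

**Relaxation speed.** The next bound holds for any positive definite $C_m$ and any positive rates $\nu_m$.

**Lemma.** *Put*

$$
\eta=\sum_m\|C_m\|,\qquad\Gamma=\sum_m\frac{\|C_m\|}{\nu_m},\qquad\lambda=e^\eta\,(1+\sqrt\eta+2\Gamma).
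$$

*For square-integrable $F(S,h)$, let $\bar F(S)=\int p_SF\,dh$. Then $\mathcal E_0(\bar F)\le\lambda\,\mathcal E(F)$.*

*Proof.* Let $d\omega=\sum_i\mu^N(dS)\,q(S_i,dS_i')$ be the symmetric measure on single-spin moves $S\to S'$. Define

$$
\|Z\|_*^2=\tfrac12\int d\omega\,\min[\pi(S),\pi(S')]\,Z(S,S')^2 .
$$

Then $\mathcal E_0(g)=\|g(S')-g(S)\|_*^2$. We also have $\mathcal E=\mathcal E_{\rm A}+\mathcal E_{\rm B}$, with

$$
\mathcal E_{\rm A}(F)=\tfrac12\int d\omega\,dh\,\min[\pi(S)p_S,\pi(S')p_{S'}]\,[F(S',h)-F(S,h)]^2,
$$

$$
\mathcal E_{\rm B}(F)=\sum_m\nu_m\langle(F-E_mF)^2\rangle .
$$

Here $E_m$ averages over $h_m$ at fixed $S$ and fixed other fields.

We compare both ends of a move with the Gaussian at its midpoint, $\bar p=p_{(S+S')/2}$. Set

$$
X=\int\bar p\,[F(S',h)-F(S,h)]\,dh,\qquad Y(S,S')=\int(\bar p-p_S)F(S,h)\,dh .
$$

Then $\bar F(S')-\bar F(S)=X+Y(S,S')-Y(S',S)$. By the symmetry of $\omega$,

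$$
\mathcal E_0(\bar F)^{1/2}\le\|X\|_*+2\|Y\|_* .\tag{12}
$$

We first bound $X$. Let $\Delta=S'-S$ and $v=\sum_m\Delta\cdot C_m\Delta$. Since $|\Delta|\le2$, we have $v\le4\eta$. Completing the square gives $\bar p^{\,2}=e^{v/4}p_Sp_{S'}$. With $\Phi$ the standard normal distribution function,

$$
\int\frac{\bar p^{\,2}\,dh}{\min(p_S,p_{S'})}=e^{v/4}\int\max(p_S,p_{S'})\,dh=2e^{v/4}\Phi(\sqrt v/2)\le e^\eta(1+\sqrt\eta).
$$

Apply the Cauchy–Schwarz inequality with the weight $\min(p_S,p_{S'})$. The product of two minima is at most the minimum of the products, so

$$
\|X\|_*^2\le e^\eta(1+\sqrt\eta)\,\mathcal E_{\rm A}(F).\tag{13}
$$

To bound $Y$ without losing a factor $N$, we treat all sites together. Fix $S$ and one trial move $\Delta_i$ at each site $i$, and let $Y_i$ be the corresponding value of $Y$. Write $h_m=C_mS+C_m^{1/2}\xi_m$, so that the $\xi_m$ are independent standard Gaussian vectors. Denote their average by $\langle\cdot\rangle_S$. For move $i$,

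$$
\frac{\bar p}{p_S}=\prod_m\rho_{mi},\qquad\rho_{mi}=e^{u_{mi}\cdot\xi_m-|u_{mi}|^2/2},\qquad u_{mi}=\tfrac12C_m^{1/2}\Delta_i .
$$

By telescoping, $\bar p/p_S-1=\sum_m\psi_{mi}$, where $\psi_{mi}=(\rho_{mi}-1)\prod_{m'<m}\rho_{m'i}$. Since $E_m\psi_{mi}=0$,

$$
Y_i=\sum_m\langle\psi_{mi}\,(F-E_mF)\rangle_S .\tag{14}
$$

Consider the positive semidefinite $N\times N$ matrix $g^{(m)}_{ij}=u_{mi}\cdot u_{mj}$. The vectors $\Delta_i/2$ are mutually orthogonal and have length at most one, so $\|g^{(m)}\|\le\|C_m\|$. Gaussian integration gives

$$
\langle\psi_{mi}\psi_{mj}\rangle_S=g^{(m)}_{ij}\,\Xi_{ij},\qquad\Xi_{ij}=\phi\big(g^{(m)}_{ij}\big)\exp\Big(\sum_{m'<m}g^{(m')}_{ij}\Big),
$$

where $\phi(t)=(e^t-1)/t$.

Both $\phi$ and $\exp$ have positive Taylor coefficients. By the Schur product theorem, $\Xi$ is therefore positive semidefinite. Its diagonal entries are at most $e^\eta$, because $\phi(t)\le e^t$ for $t\ge0$. The same theorem, applied to $\|C_m\|I-g^{(m)}$ and $\Xi$, shows that the Gram matrix $\langle\psi_{mi}\psi_{mj}\rangle_S$ has norm at most $e^\eta\|C_m\|$. Hence, for any $Z$,

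$$
\sum_i\langle\psi_{mi}Z\rangle_S^2\le e^\eta\|C_m\|\,\langle Z^2\rangle_S .
$$

Insert this into eq. (14), and use the triangle and Cauchy–Schwarz inequalities in $m$. We find

$$
\sum_iY_i^2\le e^\eta\Big[\sum_m\|C_m\|^{1/2}\langle(F-E_mF)^2\rangle_S^{1/2}\Big]^2\le e^\eta\,\Gamma\sum_m\nu_m\langle(F-E_mF)^2\rangle_S .
$$

Averaging over independent trial moves and over $S$, and using $\min[\pi(S),\pi(S')]\le\pi(S)$, gives

$$
\|Y\|_*^2\le\tfrac12e^\eta\,\Gamma\,\mathcal E_{\rm B}(F).\tag{15}
$$

Substituting eqs. (13) and (15) into eq. (12) and applying the Cauchy–Schwarz inequality once more proves the lemma. ∎

**Theorem 2.** *Assume eq. (4) and let $\varepsilon>0$. There is a cutoff $R_0$, depending only on $d$, $\delta$ and $\varepsilon$, for which the SPC method has expected cost $O(N)$ per sweep and*

$$
\tau_f^0\le\tau_f\le(1+\varepsilon)\,\tau_f^0,\qquad t_{\rm rel}\le(1+\varepsilon)\,t^0_{\rm rel}+\log L' .
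$$

*These bounds hold for every $L$, $\Lambda$ and $U$, and for every spin observable $f$ of finite variance.*

*Proof.* Since $\log R_m>1$ for $m\ge1$, eq. (7) and $\|C_m\|\le(3^d+1)\gamma_m$ give

$$
\eta\le(3^d+1)\Theta^2,\qquad\Gamma\le(3^d+1)\Theta .
$$

By eq. (9), we can choose $R_0$ independently of $L$ so that $\Theta\le1$ and $\lambda\le1+\varepsilon$. The cost then follows from eq. (10).

We have $\langle fF\rangle=\langle f\bar F\rangle$. Equation (11) and the lemma give

$$
\tau_f\le\sup_g\,[\,2\langle fg\rangle-\mathcal E_0(g)/\lambda\,]=\lambda\tau_f^0 .
$$

For functions $g(S)$ we have $\mathcal E(g)\le\mathcal E_0(g)$, because the integral of a minimum is at most the minimum of the integrals. Restricting eq. (11) to such functions gives $\tau_f\ge\tau_f^0$.

Finally, the fields are independent at fixed $S$. The Efron–Stein inequality thus yields

$$
{\rm Var}\,F\le{\rm Var}\,\bar F+\sum_m\langle(F-E_mF)^2\rangle\le\big(\lambda t_{\rm rel}^0+\max_m\nu_m^{-1}\big)\,\mathcal E(F).
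$$

Since $\nu_m^{-1}\le\log L'$, the last bound follows. ∎

No assumption on the phase has been made, so Theorem 2 also holds at critical points and in glassy phases. The parameter $\varepsilon$ affects only the speed. The equilibrium distribution is exact for every $R_0$.

**Applications.** We now verify eq. (4) for four classes of couplings. It is preserved when couplings are added.

*(i) Summable couplings.* If $\|K(r)\|\le\beta Dr^{-\alpha}$ with $\alpha>d$, plain truncation gives $\kappa=\alpha-d$.

*(ii) Hölder continuous $\hat K$.* If $\hat K$ is Hölder continuous of order $\kappa<1$, its Fejér means approximate it uniformly within $O(R^{-\kappa})$, which is eq. (4). This covers any indirect exchange with a Hölder continuous static susceptibility, whatever the shape of the Fermi surface.

*(iii) Oscillating couplings.* Let

$$
K(r)=\beta D\,r^{-\alpha}\cos(k_0r+\varphi)\,I,\qquad k_0>0,\quad\alpha>(d+1)/2 .
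$$

Take a smooth function $\zeta$ supported in $[1/2,2]$, with $\sum_{T=1,2,4,\dots}\zeta(r/T)=1$ for $r\ge1$. Put $f_T(x)=\zeta(|x|/T)|x|^{-\alpha}e^{\pm ik_0|x|}$. By Poisson summation, its lattice transform at $k$ is the sum of its continuum transforms at the points $p\in k+2\pi\mathbb Z^d$.

A bounded number of these points satisfy $k_0/2\le|p|\le2k_0$. For them we use polar coordinates and the standard bound $O((|x||p|)^{-(d-1)/2})$ on the angular integral of $e^{-ip\cdot x}$. Each contributes $O(T^{(d+1)/2-\alpha})$.

For every other $p$, the phase $\pm k_0|x|-p\cdot x$ has a gradient of length at least $(k_0+|p|)/3$. Rescaling $x$ by $T$ and integrating by parts $d+1$ times gives $O(T^{d-\alpha}[T(k_0+|p|)]^{-d-1})$. These terms sum to $O(T^{-\alpha-1})$.

Thus $\|f_T\|=O(T^{(d+1)/2-\alpha})$. Summing over $T>R/2$ proves eq. (4) with $\kappa=\alpha-(d+1)/2$.

The free-electron RKKY coupling in $d=2,3$ has this form with $\alpha=d$ and $k_0=2k_{\rm F}$, up to a remainder $O(r^{-d-1})$ covered by (i). Hence $\kappa=1/2$ for $d=2$ and $\kappa=1$ for $d=3$. Since $\Lambda$ may have vacancies, **the site-diluted RKKY spin glass can be simulated exactly in $O(N)$ time per sweep, with autocorrelation times within a factor $1+\varepsilon$ of Metropolis.**

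*(iv) Random signs.* Let $K(r)=\sigma(r)K_*(r)$, where $\|K_*(r)\|\le\beta Dr^{-\alpha}$ and $\alpha>d/2$. Here $\sigma(r)=\sigma(-r)$ is an independent fair sign for each pair $\{r,-r\}$. We follow the argument of Salem and Zygmund [11].

Consider the shell $T\le|r|_\infty<2T$, with $T=2,4,8,\dots$. At fixed $k$, each entry of its transform is a sum of independent centered terms whose squared bounds add up to $O(T^{d-2\alpha})$. Its gradient in $k$ is $O(T^{d+1-\alpha})$, so a grid of spacing $T^{-d-1}$ determines the supremum within $O(T^{-\alpha})$.

Hoeffding's inequality and a union bound over the grid show that the shell has norm $O(T^{d/2-\alpha}\sqrt{\log T})$, except with probability $O(T^{-2})$. By the Borel–Cantelli lemma, eq. (4) holds almost surely for every $\kappa<\alpha-d/2$. For a pure power law this range of $\alpha$ is the natural one, since for $\alpha\le d/2$ even the mean square local field of independent spins diverges with $L$.

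## 4. Comparison of the Present Methods with Other Methods

The costs per sweep for translation-invariant couplings are as follows.

| Coupling | SCO method [1] | Present work |
|---|---|---|
| Arbitrary, $\alpha<d$ | $N^{2-\alpha/d}$ | $N\log N$ |
| RKKY, $d=2,3$ | $N\log N$ | $N$ |
| Oscillating, $(d+1)/2<\alpha<d$ | $N^{2-\alpha/d}$ | $N$ |
| Random sign for each displacement, $d/2<\alpha<d$ | $N^{2-\alpha/d}$ | $N$ |

Equation (1) does not include the slowing down caused by the surviving bonds. The last column refers either to a true Metropolis sweep or to a sweep with the guarantee of Theorem 2.

Later methods do not reach these costs. The clock method loses at least a factor $\log N$ in the marginal case, which includes its two-dimensional RKKY example, and a power of $N$ for $\alpha<d$ [4]. Poisson minibatching has relaxation guarantees, but its cost per update grows as the square of the absolute sum of the couplings [12]. The hierarchical method of ref. 5 has a measured average cost $O(N\log N)$ for summable power laws, with worst case $O(N^2)$. The predecision scheme has a measured linear cost only for $\alpha>2d$ [6].

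The FFT has long been used to measure the energy [13], and it has been regarded as giving no gain for single-spin updates [14]. General online convolution would give a sequential sweep in $O(N\log^2N)$ operations [15], or $N\log N\,e^{O(\sqrt{\log\log N})}$ by relaxed multiplication [16]. Theorem 1 does better by choosing the order of the sites.

Several ingredients of the SPC method are known. They include sampling spins with Gaussian auxiliary fields [17], refreshing an auxiliary field by FFT [18], finite-range decompositions of Gaussian measures [19], and Dirichlet-form comparisons of augmented chains [20]. Infrequent treatment of distant interactions appears in the SCO method itself, in multiple-time-step Monte Carlo [21], and in approximate FFT-based dynamics [22]. What is added here is the exact shell construction with rates set by operator norms, and the lemma showing that such rare refreshment suffices.

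The SCO method retains two advantages. First, its nominal cost is linear in $\beta D$. By eq. (9), the prefactor of the SPC method at low temperature is $(\beta D/\varepsilon^2)^{d/\kappa}$, up to logarithms. The sublattice sweep, which has no such factor, may then be preferable. Second, the SCO method accepts couplings without any structure. For such couplings, however, no method can equilibrate in nearly linear time when $\alpha<d$, as we now show.

Divide a cube of Ising spins with even $L$ into two halves, and take

$$
\beta\mathcal H=-J_0X,\qquad X=\sum_{i,j}\sigma_{ij}S_iS_j,\qquad J_0=\beta D(\sqrt d\,L)^{-\alpha}.
$$

Here $i$ and $j$ run over opposite halves, and the $\sigma_{ij}$ are independent fair signs. All couplings are bounded by $Dr^{-\alpha}$.

**Proposition.** *Suppose that an algorithm reads $n_{\rm r}$ of the signs and outputs a configuration whose mean $X$ is at least half the thermal value, both averaged over the signs. Then*

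$$
\mathbb E\,n_{\rm r}\ge c\,\min\big[N^2,\ (\beta D)^2N^{3-2\alpha/d}\big],
$$

*where $c>0$ depends only on $d$ and $\alpha$.*

*Proof.* Let $Z$ be the uniform average of $e^{J_0X}$ over the spins. Convexity of $\log Z$ in $J_0$ gives $\langle X\rangle\ge J_0^{-1}\log Z$. Summing over one half and applying Jensen's inequality to the other gives $\log Z\ge(N/2)\,\mathbb E\log\cosh(J_0y)$, where $y$ is a sum of $N/2$ fair signs. By the Paley–Zygmund inequality, $y^2\ge N/8$ with probability at least $3/16$. Therefore

$$
\langle X\rangle\ge c'N\min(J_0N,\sqrt N).
$$

For the upper bound we use the usual estimate for adaptive selection [23]. Let $X_{\rm r}(S)$ be the part of $X$ formed by the signs that are read. The unread signs contribute zero to the mean $X$ of the output. For fixed $S$ and $\theta>0$, the quantity $\exp[\theta X_{\rm r}(S)-\theta^2n_{\rm r}/2]$ is a stopped supermartingale and has mean at most one.

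Summing over the $2^N$ configurations and applying Jensen's inequality gives, for the output,

$$
\theta\,\mathbb EX-\tfrac12\theta^2\,\mathbb En_{\rm r}\le N\log2 .
$$

Optimizing $\theta$ yields $\mathbb EX\le(2N\log2\;\mathbb En_{\rm r})^{1/2}$. Comparing the two bounds proves the claim. ∎

For $0<\alpha<d$ this bound exceeds $N^{2-\alpha/d}$ by a power of $N$. On these systems, the SCO method must therefore spend a power of $N$ sweeps to equilibrate. The proposition counts the set-up as part of the work, and does not limit the cost per sweep after all couplings have been preprocessed.

## 5. Concluding Remarks

We have shown that an exact Metropolis sweep costs $O(N\log N)$ for every translation-invariant coupling of the form (2). When the tail is small in operator norm, the SPC method lowers the cost to the optimal order $O(N)$, while increasing integrated autocorrelation times by at most a factor $1+\varepsilon$. Absolute summability is thus not the limit of exact linear-time simulation, and RKKY systems lie within reach.

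Equation (4) requires a continuous $\hat K$. It fails for Coulomb and three-dimensional dipolar couplings, for which we obtain only Theorem 1. That theorem uses a prescribed order of sites and does not reproduce random-site kinetics. Our bounds count exact arithmetic operations, and their constants have not been optimized. The sizes at which the two methods become faster in practice remain to be measured.
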